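\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bj}{\mathbb{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Row}{\mathrm{R}}
\newcommand{\Col}{\mathrm{C}}
\newcommand{\hg}{\stackrel{h}{\otimes}}
\newcommand{\ehg}{\stackrel{eh}{\otimes}}
\newcommand{\rd}[1]{#1^{\natural_R}}
\newcommand{\inn}{(X\hg_BY)^{\natural_R}_{\rm inn}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\cbnorm}[1]{\Vert#1\Vert_{\rm cb}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
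\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Duality of operator modules with coefficients]{Duality of operator modules with coefficients in a von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operator bimodule, Haagerup tensor product, injective envelope, relative commutant, weak Dixmier property.}
\subjclass[2020]{Primary 46L07; Secondary 46L10, 46H25}

\begin{abstract}
Magajna's duality theorem for the Haagerup tensor product over an algebra $B\subseteq\B(\cK)$ uses duals with values in spaces of all bounded operators. We determine which von Neumann algebras $M\supseteq B$ can take the place of $\B(\cK)$. The duality holds for all operator bimodules if and only if $B$ has the same commutant in $M$ as in the injective envelope of $M$. It is then completely isometric; otherwise the natural map can fail both to be onto and to have closed range. If $B$ is a von Neumann algebra without abelian summands, the same condition characterizes when $M\hg_{B'\cap M}M$ embeds completely isometrically into $\CB(B,M)$. For a discrete crossed product the condition is amenability of the action.
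\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to find the exact range of validity of the self-duality of the module Haagerup tensor product, when the `functionals' have to take their values in a prescribed von Neumann algebra. Let $A$, $B$, $C$ be von Neumann algebras on $\cH$, $\cK$, $\cL$, let $X$ be a normal operator $A,B$-bimodule with dual $X^{\natural}=\CB_A(X,\B(\cK,\cH))_B$, and let $Y$ be a normal operator $B,C$-bimodule. Extending a theorem of Blecher and Smith \cite{BS}, Magajna \cite[Theorem 3.2]{M3} proved that
\begin{equation}\label{mag}
(X\hg_BY)^{\natural_{B{\rm nor}}}=X^{\natural}\ehg_{B'}Y^{\natural}
\end{equation}
completely isometrically. The left side consists of those $\Omega\in(X\hg_BY)^\natural$ for which all the maps $b\mapsto\Omega(x\otimes_B by)$ are normal. (A version with several factors is in \cite{D}.)

We replace $\B(\cK)$ by an arbitrary von Neumann algebra $M$ containing $B$, and $B'$ by $B'\cap M$. In the simplest case the question is whether a completely bounded $\Omega:X\hg_BY\to M$ can be written, with no loss in norm, as $\sum_j\phi_j(x)\psi_j(y)$, where $\phi_j$ and $\psi_j$ are $B$-module maps \emph{into $M$}. It is clearly necessary that each map $b\mapsto\Omega(x\otimes_Bby)$ be of the form $\sum_js_jbt_j$ with $s_j,t_j\in M$; for $M=\B(\cK)$ this is just the normality required in (\ref{mag}). Our main result (Theorems \ref{main} and \ref{converse}) is that the resulting extension of (\ref{mag}) is true for all operator bimodules if and only if
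\begin{equation}\label{liou}
B'\cap I(M)=B'\cap M,
\end{equation}
where $I(M)$ is Hamana's injective envelope. We call (\ref{liou}) the Liouville property, thinking of $I(M)$ as a boundary of $M$. Section 2 contains the notation, the results quoted from the literature and a reformulation of this property.

In Section 3 we prove that (\ref{liou}) is sufficient. Here $A$, $B$, $C$ may be C$^*$-algebras and the bimodules need not be normal. Besides (\ref{mag}), the closest earlier result is due to Sinclair and Smith \cite{SS}. They treated the case $B=\bc$ and showed that the factorization above characterizes injectivity of $M$. Both (\ref{mag}) and their factorization theorem concern injective algebras of coefficients, while (\ref{liou}) holds for many inclusions in which neither algebra is injective.

In Section 4 we prove necessity, in a strong form: without (\ref{liou}) there is a pair of modules for which the natural map is not onto and its range is not closed. The main tool is the rigidity theorem of Frank and Paulsen \cite{FP}, which they applied to completely bounded module projections.

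In Section 5 we specialize to $X=Y=B$, that is, to the natural map from $M\hg_{B'\cap M}M$ into $\CB(B,M)$. For $B=M$ this map is isometric by results of Chatterjee and Sinclair \cite{CSi} (factors with separable predual) and Chatterjee and Smith \cite{CSm}; see \cite{G} for the present state of the corresponding C$^*$-theory. Magajna \cite{M1} proved that it is isometric if $M$ is injective. We show that, if $B$ has no abelian summand, it is completely isometric precisely when (\ref{liou}) holds.

In Section 6 we identify (\ref{liou}) with an averaging property of $M'\subseteq B'$ which was recently used by Zhou \cite{Z} for a different purpose. With Marrakchi's theorem \cite{Mar} on the weak Dixmier property, this gives the duality for subfactors of finite index. We also prove that the duality holds for $B\subseteq B\rtimes\Gamma$ if and only if the action of $\Gamma$ is amenable.

\section{Notation, injective envelopes and other preliminaries}

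All C$^*$-algebras, homomorphisms and module actions are unital. We refer to \cite{BLM} and \cite{P} for operator bimodules and keep the notation of \cite{M3}. Thus $\CB_A(X,Y)_B$ is the space of completely bounded $A,B$-bimodule maps, a Hilbert $B$-module is a Hilbert space with a $*$-representation of $B$, and $\B_B(\cK,\cH)$ is the space of bounded module maps between two Hilbert $B$-modules. An operator bimodule over von Neumann algebras is \emph{normal} if it embeds completely isometrically, as a bimodule, into the operators between two normal Hilbert modules. Square brackets around a set denote its closed linear span.

For a set $\bj$ we write $\Row_\bj(X)$, $\Col_\bj(X)$ and $\Mat_\bj(X)$ for the bounded rows, columns and matrices over $X$. \emph{An operator on $\cK$ and its diagonal amplification to $\cK^\bj$ are denoted by the same letter.} Multilinear maps are applied to matrices by the rule of matrix multiplication, for instance
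$$\Theta(x,z,y)=\Big[\sum_{j,m}\Theta(x_{ij},z_{jm},y_{ml})\Big]_{i,l},$$
and $\cbnorm{\Theta}$ is the supremum of the norms of these amplifications. Completely bounded maps on $X\hg_BY$ are identified with completely bounded bilinear maps satisfying $\Omega(xb,y)=\Omega(x,by)$. We need the following case of the theorem of Christensen, Sinclair, Paulsen and Smith.

\begin{theorem}[{\cite[Chapter 17]{P}}]\label{csps}
Let $X$, $Y$ be operator spaces, $P$ a C$^*$-algebra and $\Theta:X\times P\times Y\to\B(\cL,\cH)$ a trilinear complete contraction. Then $\Theta(x,z,y)=\phi(x)\pi(z)\psi(y)$ for a representation $\pi:P\to\B(\cG)$ and complete contractions $\phi:X\to\B(\cG,\cH)$, $\psi:Y\to\B(\cL,\cG)$.
\end{theorem}

Let $N$ be a von Neumann algebra and let $U$ and $V$ be a right and a left normal dual operator $N$-module. The extended Haagerup tensor product $U\ehg_NV$ consists of the elements $u\odot_Nv$ with $u\in\Row_\bj(U)$, $v\in\Col_\bj(V)$ and $\bj$ arbitrary. We shall use only the following facts about it (\cite{M2}, \cite[Sections 2 and 3]{M3}):
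\begin{gather}
u\odot_Nv=0\iff up=0\text{ and }pv=v\text{ for some projection }p\in\Mat_\bj(N),\label{zero}\\
\norm{w}=\inf\{\norm{u}\norm{v}:\ w=u\odot_Nv\},\label{ehnorm}\\
\Mat_n(U\ehg_NV)=\Col_n(U)\ehg_N\Row_n(V).\label{ehmat}
\end{gather}

Given a von Neumann algebra $M\subseteq\B(\cK)$, by an \emph{$M$-map} we mean a unital completely positive map of $\B(\cK)$ into itself which fixes $M$ pointwise. Such maps are $M$-bimodule maps, and they form a compact convex set in the point-weak* topology. Applying an $M$-map $\Phi$ entrywise gives an $\Mat_\bj(M)$-map $\Phi_\bj$ on $\B(\cK^\bj)$. This needs no normality, since boundedness and positivity of a matrix are tested on finite submatrices.

\begin{theorem}[\cite{H}, {\cite[Chapter 15]{P}}]\label{ham}
There is an idempotent $M$-map $E$ such that the identity is the only unital completely positive map of $I(M):=E(\B(\cK))$ into itself which fixes $M$ pointwise. With the product $x\circ y=E(xy)$, and with the involution, matrix norms and order inherited from $\B(\cK)$, $I(M)$ is a C$^*$-algebra containing $M$. The inclusion $M\subseteq I(M)$ does not depend, up to isomorphism, on $\cK$ or $E$.
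\end{theorem}

Note that $x\circ y=xy$ if one of the factors is in $M$. \emph{For $h\in I(M)$ the exponential $e^h$ is always computed in $I(M)$.}

\begin{theorem}[{\cite[Theorem 2.1]{FP}}]\label{fp}
Let $V$ be a right $M$-submodule of $I(M)$ and $\phi:V\to I(M)$ a completely bounded right $M$-module map. Then there is $v\in I(M)$ such that $\norm{v}=\cbnorm{\phi}$ and $\phi(x)=v\circ x$ for all $x\in V$. The symmetric statement holds for left modules.
\end{theorem}

\begin{definition}\label{dliou}
A $*$-homomorphism (in particular, an inclusion) from a C$^*$-algebra $B$ into a von Neumann algebra $M$ is \emph{Liouville} if each element of $I(M)$ which commutes with the image of $B$ belongs to $M$.
\end{definition}

This is automatic if $M$ is injective, and for $B=\bc$ it is the injectivity of $M$. We write $B'=\B_B(\cK)$.

\begin{proposition}\label{pliou}
For $B\to M\subseteq\B(\cK)$ the following are equivalent:

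(i) $B\to M$ is Liouville;

(ii) there is an $M$-map $\Phi$ with $\Phi(B')\subseteq B'\cap M$;

(iii) for each $x\in B'$ there is an $M$-map $\Psi$ with $\Psi(x)\in M$.

\noindent In this case $\Mat_k(B)\to\Mat_k(M)$ is Liouville for each $k\in\bn$.
\end{proposition}

\begin{proof}
Since $E$ is a $B$-bimodule map, $E(B')\subseteq B'\cap I(M)$. So (i) implies (ii) with $\Phi=E$, and (ii) clearly implies (iii). Assume (iii), let $x\in B'\cap I(M)$ and choose $\Psi$ for $x$. By Theorem \ref{ham}, $E\Psi$ is the identity on $I(M)$, hence $x=E\Psi(x)=\Psi(x)\in M$. Finally, the commutant of $\Mat_k(B)$ on $\cK^k$ is the diagonal copy of $B'$, so that $\Phi_k$ satisfies (ii) for $\Mat_k(B)\to\Mat_k(M)$.
\end{proof}

\section{Duality with coefficients}

\emph{In this section and the next $A$, $B$, $C$ are C$^*$-algebras and $R$ is a von Neumann algebra. We fix Hilbert modules $\cH$, $\cK$, $\cL$ over $A$, $B$, $C$ (respectively), each with a normal representation of $R$ which commutes with the module action, and we put
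$$M=\B_R(\cK),\qquad N=B'\cap M,\qquad P=N'.$$
Further, $X$ is an operator $A,B$-bimodule and $Y$ is an operator $B,C$-bimodule.}

Every $*$-homomorphism $B\to M\subseteq\B(\cK)$ arises in this way, with $R=M'$. If $\cH=\cL=\cK$, all the duals below consist of $M$-valued maps. By the bicommutant theorem, $P$ is the weak* closed span of the operators $rb$ ($r\in R$, $b\in B$) on $\cK$.

\begin{definition}\label{ddual}
(i) The \emph{dual of $X$ relative to $R$} is
$$\rd{X}=\CB_A(X,\B_R(\cK,\cH))_B.$$
The duals $\rd{Y}$ and $\rd{(X\hg_BY)}$ are defined in the same way, with values in $\B_R(\cL,\cK)$ and $\B_R(\cL,\cH)$.

(ii) A map $\theta:B\to\B_R(\cL,\cH)$ is \emph{inner} if for some set $\bj$
\begin{equation}\label{inner}
\theta(b)=sbt,\qquad\text{where } s\in\B_R(\cK^\bj,\cH),\ t\in\B_R(\cL,\cK^\bj).
\end{equation}

(iii) $\inn$ is the subspace of all $\Omega\in\rd{(X\hg_BY)}$ such that $b\mapsto\Omega(x,by)$ is inner for each $x\in X$ and $y\in Y$.
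\end{definition}

In (iii) nothing is assumed about how $s$ and $t$ depend on $x$ and $y$. Evaluation at all contractive matrices over $X$ embeds $\rd{X}$ as a weak* closed right $N$-submodule into a product of spaces $\B(\cK^k,\cH^k)$. So $\rd{X}$ is a normal dual operator $N$-module, and similarly for $\rd{Y}$. We have isometrically
$$\Row_\bj(\rd{X})=\CB_A(X,\B_R(\cK^\bj,\cH))_B,\qquad \Col_\bj(\rd{Y})=\CB_B(Y,\B_R(\cL,\cK^\bj))_C.$$
By (\ref{zero}) there is a well defined linear map
\begin{equation}\label{mu}
\mu:\rd{X}\ehg_N\rd{Y}\to\inn,\qquad \mu(\phi\odot_N\psi)(x,y)=\phi(x)\psi(y).
\end{equation}
It is a homomorphism of bimodules over $A'\cap\B_R(\cH)$ and $C'\cap\B_R(\cL)$.

For $\theta$ as in (\ref{inner}) put $\tilde\theta(z)=szt$ ($z\in P$). This map is normal and $\tilde\theta(rb)=r\theta(b)$, so it does not depend on the choice of $s$ and $t$. Hence each $\Omega\in\inn$ determines a unique trilinear map $\tilde\Omega:X\times P\times Y\to\B(\cL,\cH)$, normal in the middle variable, such that $\tilde\Omega(x,rb,y)=r\Omega(x,by)$. For $a\in A$, $b_i\in B$, $c\in C$ and $r_i\in R$ we have
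\begin{equation}\label{modular}
\begin{split}
\tilde\Omega(axb_1,z,b_2yc)&=a\tilde\Omega(x,b_1zb_2,y)c,\\
\tilde\Omega(x,r_1zr_2,y)&=r_1\tilde\Omega(x,z,y)r_2,
\end{split}
\end{equation}
as one checks for $z=rb$ and extends by normality.

We first describe the domain of $\mu$ without any assumption on $B\to M$. The proof adapts that of \cite[Theorem 3.2]{M3}, with $P$ in place of $B$. For $B=\bc$, compare the use of the commutant of the range algebra in \cite{SS}.

\begin{proposition}\label{general}
The map $\mu$ is injective and $\norm{w}=\cbnorm{\widetilde{\mu(w)}}$ for each $w$. An element $\Omega\in\inn$ is in the range of $\mu$ if and only if $\tilde\Omega$ is completely bounded. In this case $\Omega=\mu(\phi\odot_N\psi)$ with $\cbnorm{\phi},\cbnorm{\psi}\le\cbnorm{\tilde\Omega}^{1/2}$.
\end{proposition}

\begin{proof}
Suppose that $\mu(\phi\odot_N\psi)=0$. The subspace $[\psi(Y)\cL]$ of $\cK^\bj$ is invariant under $B$ and $R$, so the projection $p$ onto it is in $\Mat_\bj(N)$. Since $\phi p=0$ and $p\psi=\psi$, (\ref{zero}) shows that $\phi\odot_N\psi=0$.

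If $\Omega=\mu(w)$ and $w=\phi\odot_N\psi$, then $\tilde\Omega(x,z,y)=\phi(x)z\psi(y)$. Hence $\cbnorm{\tilde\Omega}\le\norm{w}$ by (\ref{ehnorm}).

It remains to factorize $\Omega$ by complete contractions when $\cbnorm{\tilde\Omega}\le1$. Write $\tilde\Omega(x,z,y)=\phi(x)\pi(z)\psi(y)$ as in Theorem \ref{csps}. Compress first to the reducing subspace $[\pi(P)\psi(Y)\cL]$ and then, with the new $\phi$, to $[\pi(P)\phi(X)^*\cH]$. After this we have
\begin{equation}\label{minimal}
[\pi(P)\psi(Y)\cL]=\cG=[\pi(P)\phi(X)^*\cH].
\end{equation}
The functionals
$$z\mapsto\langle\pi(z)\pi(z_1)\psi(y)\eta,\pi(z_2)\phi(x)^*\xi\rangle=\langle\tilde\Omega(x,z_2^*zz_1,y)\eta,\xi\rangle$$
are normal, so $\pi$ is normal by (\ref{minimal}). Moreover, (\ref{modular}) and (\ref{minimal}) give
\begin{align*}
\phi(axb)&=a\phi(x)\pi(b),& r\phi(x)&=\phi(x)\pi(r),\\
\psi(byc)&=\pi(b)\psi(y)c,& \psi(y)r&=\pi(r)\psi(y).
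\end{align*}
Since $\pi$ is normal, there is an isometry $v:\cG\to\cK^\bj$, for some $\bj$, with $v\pi(z)=zv$ for all $z\in P$. Then $\phi(\cdot)v^*\in\Row_\bj(\rd{X})$ and $v\psi(\cdot)\in\Col_\bj(\rd{Y})$ have norm at most one, and $\phi(x)v^*v\psi(y)=\tilde\Omega(x,1,y)=\Omega(x,y)$.
\end{proof}

The problem is thus to estimate $\tilde\Omega$ in terms of $\Omega$, and this is where the Liouville property enters. The next lemma extends to Liouville homomorphisms the norm formula obtained in \cite{M1} for injective $M$.

\begin{lemma}\label{key}
If $B\to M$ is Liouville and $\theta$ is as in (\ref{inner}), then
$$\cbnorm{\theta}=\cbnorm{\tilde\theta}=\inf\norm{sS^{-1/2}}\,\norm{S^{1/2}t},$$
where the infimum is over all positive invertible $S\in\Mat_\bj(N)$.
\end{lemma}

\begin{proof}
Each such $S$ commutes with $P$, so $\tilde\theta(z)=sS^{-1/2}zS^{1/2}t$. Therefore $\cbnorm{\theta}\le\cbnorm{\tilde\theta}\le\norm{sS^{-1/2}}\norm{S^{1/2}t}$. By homogeneity it suffices to show that the infimum is at most $1$ if $\cbnorm{\theta}\le1$.

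By Theorem \ref{csps} (with $X=Y=\bc$), $\theta(b)=s_0\pi(b)t_0$ for a representation $\pi:B\to\B(\cG)$ and contractions $s_0$, $t_0$. Fix $\delta>0$ and put
$$\mathcal F=\big[\{(bt\eta,\ \delta\pi(b)t_0\eta):\ b\in B,\ \eta\in\cL\}\big]\subseteq\cK^\bj\oplus\cG.$$
This subspace is invariant under $B$, so the projection $p$ onto it commutes with $B$. Let $T$ be the compression of $\delta^{-2}(1-p)$ to $\cK^\bj$. Then $T$ is a positive element of $\Mat_\bj(B')$ and
$$\langle T\zeta,\zeta\rangle=\delta^{-2}\dist((\zeta,0),\mathcal F)^2\qquad(\zeta\in\cK^\bj).$$
The distance from $(t\eta,0)$ to $\mathcal F$ is at most $\delta\norm{\eta}$. The operator $[s,\ -\delta^{-1}s_0]$ vanishes on $\mathcal F$, maps $(\zeta,0)$ to $s\zeta$, and has norm at most $(\norm{s}^2+\delta^{-2})^{1/2}$. These two observations give
\begin{equation}\label{sandwich}
t^*Tt\le1\qquad\text{and}\qquad s^*s\le(1+\delta^2\norm{s}^2)T.
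\end{equation}

Now $s^*s$ and $|t^*|=(tt^*)^{1/2}$ commute with $R$, so they are in $\Mat_\bj(M)$. For a positive operator $Q$ on $\cK^\bj$ we have $\norm{Q^{1/2}t}=\norm{Q^{1/2}|t^*|}$; thus $t^*Qt\le1$ is equivalent to $|t^*|Q|t^*|\le1$. Let $\Phi$ be as in Proposition \ref{pliou}(ii). Since $\Phi_\bj$ is a positive unital $\Mat_\bj(M)$-bimodule map, it follows that both inequalities (\ref{sandwich}) remain true when $T$ is replaced by $\Phi_\bj(T)\in\Mat_\bj(N)$. Hence $S=\Phi_\bj(T)+\delta^2$ satisfies
$$\norm{sS^{-1/2}}^2\le1+\delta^2\norm{s}^2,\qquad\norm{S^{1/2}t}^2\le1+\delta^2\norm{t}^2.$$
Let $\delta\to0$.
\end{proof}

\begin{theorem}\label{main}
If $B\to M$ is Liouville, then for all operator bimodules $X$ and $Y$
$$\inn=\rd{X}\ehg_{B'\cap M}\rd{Y};$$
that is, $\mu$ is a completely isometric isomorphism.
\end{theorem}

\begin{proof}
Let $\Omega\in\inn$, $x\in\Mat_k(X)$ and $y\in\Mat_k(Y)$. Denote by $\epsilon_i$ the inclusion of a Hilbert space as the $i$-th summand of its $k$-fold direct sum. For $z\in\Mat_k(P)$,
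$$\tilde\Omega(x,z,y)=\sum_{i,j,m,l}\epsilon_i\,\tilde\Omega(x_{ij},\epsilon_j^*z\epsilon_m,y_{ml})\,\epsilon_l^*.$$
Each term, hence also the sum, is of the form $szt$ with $R$-module maps $s:(\cK^k)^\bj\to\cH^k$ and $t:\cL^k\to(\cK^k)^\bj$ which do not depend on $z$. So, relative to the Hilbert $\Mat_k(B)$-module $\cK^k$, the map
$$\theta(b)=\Omega(x,by)\qquad(b\in\Mat_k(B))$$
is inner, and its extension to the algebra $\Mat_k(P)$ generated by $\Mat_k(B)$ and $R$ is $\tilde\theta=\tilde\Omega(x,\cdot,y)$. Since $Y$ is an operator module, $\cbnorm{\theta}\le\cbnorm{\Omega}\norm{x}\norm{y}$. By Proposition \ref{pliou} we may apply Lemma \ref{key} to $\Mat_k(B)\to\Mat_k(M)$, and we get
$$\norm{\tilde\Omega(x,z,y)}\le\cbnorm{\Omega}\norm{x}\norm{z}\norm{y}.$$
Thus $\cbnorm{\tilde\Omega}\le\cbnorm{\Omega}$, and the reverse inequality follows by taking $z=1$. By Proposition \ref{general}, $\mu$ is a surjective isometry. By (\ref{ehmat}), the $n$-th amplification of $\mu$ is the map $\mu$ associated with $\cH^n$, $\cK$, $\cL^n$, so it is also isometric.
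\end{proof}

The two extreme cases of Theorem \ref{main} are the results mentioned in the Introduction.

\begin{remark}\label{special}
(i) Let $R=\bc$. Then $M=\B(\cK)$ is injective, $N=B'$ and $\rd{X}=X^\natural$. If $B$ is a von Neumann algebra on $\cK$, a completely bounded map on $B$ is inner if and only if it is normal. (This theorem of Haagerup also follows from the argument around (\ref{minimal}).) So we obtain (\ref{mag}).

(ii) Let $A=B=C=\bc$ and $\cH=\cL=\cK$. Then every $\Omega$ satisfies the condition in Definition \ref{ddual}(iii), and for injective $M$ we obtain the identity $\CB(X\hg Y,M)=\CB(X,M)\ehg_M\CB(Y,M)$ of Sinclair and Smith \cite[Theorem 4.4]{SS}.
\end{remark}

\section{The necessity of the Liouville property}

We keep the notation of Section 3. If $h\in B'\cap I(M)$, then $mbm'=(me^{-h})\circ b\circ(e^hm')$ for $m,m'\in M$ and $b\in B$. The next lemma says that the resulting estimate of $mbm'$ can extend from $B$ to $P$ only if $h$ is near $N$.

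\begin{lemma}\label{log}
Let $h=h^*\in B'\cap I(M)$ and $\gamma>0$. Suppose that
\begin{equation}\label{test}
\norm{mzm'}\le\gamma\,\norm{me^{-h}}\,\norm{z}\,\norm{e^hm'}
\end{equation}
for all $k\in\bn$, $m,m'\in\Mat_k(M)$ and $z\in\Mat_k(P)$. Then $\dist(h,N)\le\frac12\log\gamma$.
\end{lemma}

\begin{proof}
We use Proposition \ref{general} with $A=C=M$, $\cH=\cL=\cK$ and
$$X=Me^{-h},\qquad Y=e^hM.$$
Since $e^{\pm h}$ are invertible in $I(M)$ and commute with $B$, these are closed subspaces of $I(M)$ and are operator bimodules over $M,B$ and $B,M$, respectively. The product of $I(M)$ restricts to a complete contraction
$$\Omega:X\hg_BY\to M,\qquad\Omega(me^{-h},e^hm')=mm'.$$
It is an $M$-bimodule map and $\Omega(me^{-h},be^hm')=mbm'$. So $\Omega\in\inn$ and $\tilde\Omega(me^{-h},z,e^hm')=mzm'$. Thus (\ref{test}) means that $\cbnorm{\tilde\Omega}\le\gamma$, and $\Omega=\mu(\phi\odot_N\psi)$ with $\cbnorm{\phi},\cbnorm{\psi}\le\gamma^{1/2}$.

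Put $s=\phi(e^{-h})\in\Row_\bj(M)$ and $t=\psi(e^h)\in\Col_\bj(M)$, so that $st=1$. For $b\in B$,
$$bt=\psi(be^h)=\psi(e^hb)=tb,$$
hence $t\in\Col_\bj(N)$. Similarly $s\in\Row_\bj(N)$. For every matrix $m$ over $M$ we have
$$\norm{\,|t|m}=\norm{tm}=\norm{\psi(e^hm)}\le\gamma^{1/2}\norm{e^hm}.$$
Theorem \ref{fp}, applied to the map $e^hm\mapsto|t|m$, gives $|t|=v\circ e^h$ with $\norm{v}\le\gamma^{1/2}$. From this and the symmetric argument for $s$,
$$t^*t\le\gamma e^{2h}\qquad\text{and}\qquad ss^*\le\gamma e^{-2h}.$$
Since $st=1$, the element $S=t^*t\in N$ is invertible. As $tS^{-1}t^*$ is a projection, $S^{-1}=stS^{-1}t^*s^*\le ss^*$. So $S\le\gamma e^{2h}$ and $S^{-1}\le\gamma e^{-2h}$. The logarithm is operator monotone, hence in the C$^*$-algebra $I(M)$
$$-\log\gamma\le\log S-2h\le\log\gamma.$$
Since $\log S\in N$, this proves the lemma.
\end{proof}

The left side of the conclusion is homogeneous in $h$, while the right side is logarithmic in $\gamma$. This is what rules out even an isomorphic version of the duality when the Liouville property fails.

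\begin{theorem}\label{converse}
For given $B$, $R$ and $\cK$ the following are equivalent:

(i) $B\to M$ is Liouville;

(ii) $\mu$ is a completely isometric isomorphism for all $A$, $C$, $\cH$, $\cL$, $X$ and $Y$;

(iii) for $A=C=\bc$ and $\cH=\cL=\cK^\bn$, $\mu$ is surjective for all $X$ and $Y$;

(iv) for $A=C=\bc$ and $\cH=\cL=\cK^\bn$, the range of $\mu$ is norm closed in $\rd{(X\hg_BY)}$ for all $X$ and $Y$.

If $B$ is a von Neumann algebra and $\cK$ is normal over $B$, it suffices to consider normal modules in (iii) and (iv).
\end{theorem}

\begin{proof}
By Theorem \ref{main}, (i) implies (ii). Clearly (ii) implies (iii), and also (iv), since the domain of $\mu$ is complete. Let $h=h^*\in B'\cap I(M)$ with $\norm{h}\le1$. We shall construct $X$, $Y$ and an $\Omega\in\inn$ which lies in the closure of the range of $\mu$, but lies in the range only if $h\in N$. This will show that each of (iii) and (iv) implies (i).

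For each $n\geq1$ choose an integer $d_n\ge e^{2n}$. Let $X_n$ be the right $B$-module $\Col_{d_n}(M)$ and $Y_n$ the left $B$-module $\Row_{d_n}(M)$, with the following norms on matrices $x=[x_{ij}]$ over $X_n$ and $y=[y_{ij}]$ over $Y_n$:
\begin{equation}\label{norms}
\begin{split}
\norm{x}_{X_n}&=\max\Big\{\norm{xe^{-nh}},\ \sup_\xi\norm{[\xi^*x_{ij}]}\Big\},\\
\norm{y}_{Y_n}&=\max\Big\{\norm{e^{nh}y},\ \sup_\xi\norm{[y_{ij}\xi]}\Big\}.
\end{split}
\end{equation}
Here $\xi$ runs over the unit vectors of $\cK^{d_n}$, regarded as operators $\bc\to\cK^{d_n}$, and norms without subscripts are operator norms. The norms on $X_n$ are induced by the direct sum of the right $B$-module maps $x\mapsto xe^{-nh}$ and $x\mapsto\xi^*x$. So $X_n$ is an operator $B$-module, normal if $\cK$ is, and the same holds for $Y_n$. For all matrices we have
\begin{equation}\label{crude}
\norm{x}\le e^n\norm{xe^{-nh}},\qquad\norm{y}\le e^n\norm{e^{nh}y}.
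\end{equation}
For single elements $x\in X_n$ and $y\in Y_n$, the second terms in (\ref{norms}) give the better estimates $\norm{x}\le\norm{x}_{X_n}$ and $\norm{y}\le\norm{y}_{Y_n}$.

Let $X$ and $Y$ be the $c_0$-direct sums of the modules $X_n$ and $Y_n$. Identify $\cH=\cL$ with $\bigoplus_n\cK^{d_n}$ and put
$$\Omega((x_n),(y_n))=\bigoplus_n\frac1n\,x_ny_n.$$
For matrices $x$ over $X_n$ and $y$ over $Y_n$ we have $xy=(xe^{-nh})\circ(e^{nh}y)$, so the $n$-th summand of $\Omega$ has completely bounded norm at most $1/n$. The sum is block diagonal, hence $\Omega\in\rd{(X\hg_BY)}$ and $\Omega$ is the norm limit of its partial sums. Each summand is in the range of $\mu$, since by (\ref{crude}) the coordinate maps $X\to\B_R(\cK,\cK^{d_n})$ and $Y\to\B_R(\cK^{d_n},\cK)$ are completely bounded. Further, for fixed $(x_n)\in X$ and $(y_n)\in Y$ the $R$-module maps $s=\bigoplus_n n^{-1}x_n$ and $t=\bigoplus_ny_n$ are bounded, and $\Omega((x_n),b(y_n))=sbt$. Thus $\Omega\in\inn$ and
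$$\tilde\Omega((x_n),z,(y_n))=\bigoplus_n\frac1n\,x_nzy_n.$$

Suppose now that $\Omega$ is in the range of $\mu$. Then $\gamma=\cbnorm{\tilde\Omega}$ is finite by Proposition \ref{general}, and
\begin{equation}\label{blockn}
\norm{xzy}\le\gamma n\,\norm{x}_{X_n}\norm{z}\,\norm{y}_{Y_n}
\end{equation}
for all matrices $x$, $z$, $y$ of compatible sizes over $X_n$, $P$, $Y_n$. We shall remove the second terms of (\ref{norms}) from this estimate. Fix $n$, write $d=d_n$, and let $f_1,\dots,f_d$ be the standard basis of columns in $\bc^d$. Given $m,m'\in\Mat_k(M)$, define $x\in\Mat_{dk,k}(X_n)$ and $y\in\Mat_{k,dk}(Y_n)$ by
$$x_{(p,i),j}=f_p\otimes m_{ij},\qquad y_{i,(q,j)}=f_q^*\otimes m'_{ij}.$$
Up to a permutation of coordinates, $x=\omega\otimes m$ and $y=\omega^*\otimes m'$, where $\omega=\sum_pf_p\otimes f_p$ has norm $\sqrt d$. Therefore, for $z\in\Mat_k(P)$,
$$\norm{xzy}=d\,\norm{mzm'},\qquad\norm{xe^{-nh}}=\sqrt d\,\norm{me^{-nh}}.$$
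For a unit vector $\xi=(\xi_p)\in\cK^d$, the matrix $[\xi^*x_{(p,i),j}]$ sends $\zeta\in\cK^k$ to the vector $(\langle(m\zeta)_i,\xi_p\rangle)_{p,i}$, whose norm is at most $\norm{m\zeta}$. So the second term in $\norm{x}_{X_n}$ is at most
$$\norm{m}\le e^n\norm{me^{-nh}}\le\sqrt d\,\norm{me^{-nh}}.$$
It follows that $\norm{x}_{X_n}=\sqrt d\,\norm{me^{-nh}}$. Taking adjoints, the same computation gives $\norm{y}_{Y_n}=\sqrt d\,\norm{e^{nh}m'}$. After division by $d$, (\ref{blockn}) becomes (\ref{test}) for the element $nh$ and the constant $\gamma n$. By Lemma \ref{log},
$$\dist(h,N)\le\frac{\log(\gamma n)}{2n}$$
for every $n$, hence $h\in N$.
\end{proof}

\section{The Haagerup tensor product over a relative commutant}

\emph{In this section $B\subseteq M\subseteq\B(\cK)$ are von Neumann algebras, $R=M'$, $N=B'\cap M$ and $P=N'$.} We consider the complete contraction
$$\kappa:M\hg_NM\to\CB(B,M),\qquad\kappa(m\otimes_Nm')(b)=mbm'.$$
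It turns out that for most $B$ this single map decides whether the duality holds for all modules. The use of multiplicative domains in part (ii) below is in the spirit of Pisier's linearization argument \cite{Pi}.

\begin{theorem}\label{elementary}
(i) If $B\subseteq M$ is Liouville, then $\kappa$ is completely isometric.

(ii) If $B$ has no nonzero abelian direct summand and $\kappa$ is completely isometric, then $B\subseteq M$ is Liouville.

(iii) Suppose that the inclusion $\Mat_2(B)\subseteq\Mat_2(M)$ is isomorphic to $B\subseteq M$. If $\kappa$ is bounded below, then $B\subseteq M$ is Liouville, and hence $\kappa$ is completely isometric.
\end{theorem}

\begin{proof}
(i) An $n\times n$ matrix $w$ over the algebraic tensor product has the form $s\odot_Nt$, with $s\in\Mat_{n,\bj}(M)$, $t\in\Mat_{\bj,n}(M)$ and $\bj$ finite. Since $w=sS^{-1/2}\odot_NS^{1/2}t$ for each positive invertible $S\in\Mat_\bj(N)$, Lemma \ref{key} (with $\cH=\cL=\cK^n$) gives $\norm{w}\le\cbnorm{\kappa_n(w)}$.

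(ii) Let $l\in\bn$ and let $u\in\Mat_l(P)$ be unitary. Since $u$ commutes with $N$, the formula $\sigma(m\otimes_Nm')=mum'u^*$ defines a complete contraction $\sigma:M\hg_NM\to\B(\cK^l)$. By hypothesis $\sigma\kappa^{-1}$ is completely contractive on the range of $\kappa$. By injectivity of $\B(\cK^l)$ it extends to a complete contraction $\Theta:\CB(B,\B(\cK))\to\B(\cK^l)$. Define
$$\Psi_1(x)=\Theta(b\mapsto xb),\qquad\Psi_2(x)=\Theta(b\mapsto bx)\qquad(x\in\B(\cK)).$$
These are complete contractions with $\Psi_1(m)=m$ and $\Psi_2(m)=umu^*$ for $m\in M$. So they are unital and completely positive, and $M$ is contained in their multiplicative domains. For $x\in B'$ we have $\Psi_1(x)=\Psi_2(x)$, and therefore this operator commutes with both $B$ and $uBu^*$. Thus
\begin{equation}\label{commute}
\Psi_1(B')\subseteq W',\qquad\text{where }W=(B\cup uBu^*)''\subseteq\B(\cK^l).
\end{equation}

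We now choose $u$ so that $W$ is large. Take a maximal family of nonzero partial isometries in $B$ with square zero and mutually orthogonal central carriers, and let $v$ be its sum. Every nonabelian von Neumann algebra contains a nonzero partial isometry with square zero. Hence the orthogonal projections $p=v^*v$ and $q=vv^*$ have central carrier $1$ in $B$.

Let $F=\{h_1,\dots,h_l\}$ be a finite set of self-adjoint contractions in $M'$. Let $z\in\Mat_l(M')$ be a positive multiple, of norm less than $1$, of the matrix whose real part is ${\rm diag}(h_1+3,h_2+6,\dots,h_l+3l)$ and whose imaginary part has all entries equal to $1$. The diagonal entries of the real part have disjoint spectra. So the C$^*$-algebra generated by $z$ contains the matrix units $e_{ii}$, then all $e_{ij}$, and then all $h_ie_{11}$. Since $z$ commutes with $B$,
$$u=zp+(1-zz^*)^{1/2}v^*+(1-z^*z)^{1/2}v-z^*q+(1-p-q)$$
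is a unitary in $\Mat_l(P)$; on the range of $p+q$ it is the Halmos dilation of $z$. The algebra $W$ contains
$$p(upu^*)p=zz^*p\qquad\text{and}\qquad p(upu^*)v=(1-zz^*)^{1/2}zp.$$
If $y\in\Mat_l(M')$ and $yp\in W$, then $yBpB\subseteq W$, hence $y\in W$ because $p$ has central carrier $1$. So $W$ contains $zz^*$ and $(1-zz^*)^{1/2}z$, and consequently $z$.

Let $\Phi_F(x)$ be the $(1,1)$ entry of $\Psi_1(x)$ for this choice of $u$. Then $\Phi_F$ is an $M$-map, and by (\ref{commute}) $\Phi_F(B')$ commutes with $F$. A point-weak* cluster point $\Phi$ of the net $(\Phi_F)$ is an $M$-map with $\Phi(B')\subseteq M''=M$. Now apply Proposition \ref{pliou}.

(iii) Suppose that $\norm{w}\le\gamma\cbnorm{\kappa(w)}$ for all $w$. If $k$ is a power of $2$, the inclusion $\Mat_k(B)\subseteq\Mat_k(M)$ is isomorphic to $B\subseteq M$, so it satisfies the same estimate. Its relative commutant is the diagonal copy of $N$. Let $h=h^*\in B'\cap I(M)$ and $m,m'\in\Mat_k(M)$. Since $mbm'=(me^{-h})\circ b\circ(e^hm')$ for $b\in\Mat_k(B)$, we get
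$$\norm{m\otimes_Nm'}\le\gamma\norm{me^{-h}}\norm{e^hm'}\quad\text{in }\Mat_k(M)\hg_N\Mat_k(M).$$
Each $z\in\Mat_k(P)$ commutes with $N$, hence $\norm{mzm'}\le\norm{z}\norm{m\otimes_Nm'}$. This proves (\ref{test}) for powers of $2$, and for all $k$ by adding zero rows and columns. By Lemma \ref{log}, $\dist(h,N)\le\frac12\log\gamma$. The same is true for all real multiples of $h$, so $h\in N$.
\end{proof}

\begin{remark}\label{stable}
The hypothesis of (iii) holds if $B$ is properly infinite: conjugate by a row of two isometries in $B$ with complementary ranges. It also holds if $B\subseteq M$ is obtained by tensoring an inclusion with the hyperfinite ${\rm II}_1$ factor. Some restriction on $B$ is needed in (ii), since for $B=\bc$ the map $\kappa$ is completely isometric whether or not $M$ is injective. We do not know if `isometric' suffices in (ii) for all inclusions of ${\rm II}_1$ factors.
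\end{remark}

\section{Liouville inclusions}

In this section we relate the Liouville property to averaging, and use this to decide it in examples. An inclusion of von Neumann algebras $Q_0\subseteq Q$ has the \emph{weak Dixmier property} if for each $x\in Q$ the weak* closed convex hull of $\{u^*xu:\ u\in Q_0\text{ unitary}\}$ meets $Q_0'\cap Q$. Following \cite{Z}, it has the \emph{inner UCP-Dixmier property} if for each $x\in Q$ the weak* closure of the set of all sums $\sum_{j\in\bn}z_j^*xz_j$, with $z_j\in Q_0$ and $\sum_jz_j^*z_j=1$, meets $Q_0'\cap Q$. The first property implies the second.

\begin{theorem}\label{dixmier}
(i) {\rm\cite{Mar}} If $Q$ has separable predual and there is a faithful normal conditional expectation of $Q$ onto $Q_0$, then $Q_0\subseteq Q$ has the weak Dixmier property.

(ii) {\rm\cite[Theorem F]{Z}} If $Q_0$ is properly infinite, the two properties are equivalent.
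\end{theorem}

The approximation of $M$-maps in the next proof is of a known kind (compare \cite{EK} and \cite{AH}); we include the short argument.

\begin{proposition}\label{average}
An inclusion of von Neumann algebras $B\subseteq M\subseteq\B(\cK)$ is Liouville if and only if $M'\subseteq B'$ has the inner UCP-Dixmier property. Hence, if $M'$ is properly infinite, the conditions of Theorem \ref{converse} are equivalent to the weak Dixmier property of $M'\subseteq B'$.
\end{proposition}

\begin{proof}
The averages $x\mapsto\sum_jz_j^*xz_j$, with $z_j\in M'$ and $\sum_jz_j^*z_j=1$, are $M$-maps. Since the set of $M$-maps is compact, by Proposition \ref{pliou} it suffices to show that every $M$-map $\Phi$ is a point-weak* limit of such averages.

Let $\mathcal C$ be the cone of all finite sums of maps $x\mapsto z^*xz$, $z\in M'$. On the real space of hermitian maps on $\B(\cK)$, each functional which is continuous for pointwise strong convergence has the form $\Psi\mapsto\langle\Psi_n(y)\xi,\xi\rangle$, with $y=y^*\in\B(\cK^n)$ and $\xi\in\cK^n$. If it is nonnegative on $\mathcal C$, then $pyp\ge0$, where $p\in\Mat_n(M)$ is the projection onto $[M'\xi]$. In this case $\langle\Phi_n(y)\xi,\xi\rangle=\langle\Phi_n(pyp)\xi,\xi\rangle\ge0$. By the Hahn--Banach theorem, some net $(\Psi_\nu)$ in $\mathcal C$ converges to $\Phi$ pointwise strongly.

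It remains to normalize. Put $a_\nu=\Psi_\nu(1)\in M'$, $c_\nu=\max(a_\nu,1)^{-1/2}$ and $d_\nu=(1-a_\nu)_+^{1/2}$. Then $x\mapsto c_\nu\Psi_\nu(x)c_\nu+d_\nu xd_\nu$ is a unital map in $\mathcal C$. Since $a_\nu\to1$ strongly, $d_\nu\to0$ strongly. For $0\le x\le1$ and $\xi\in\cK$,
$$\norm{\Psi_\nu(x)^{1/2}(c_\nu-1)\xi}\le\norm{a_\nu^{1/2}(c_\nu-1)\xi}\le\norm{(a_\nu-1)\xi}\to0.$$
Hence $\langle c_\nu\Psi_\nu(x)c_\nu\xi,\xi\rangle\to\langle\Phi(x)\xi,\xi\rangle$, and the normalized maps converge to $\Phi$ in the point-weak* topology.
\end{proof}

\begin{corollary}\label{examples}
The conclusions of Theorems \ref{main} and \ref{elementary}(i) hold for an inclusion of von Neumann algebras $B\subseteq M$ in each of the following cases:

(i) $B=M$;

(ii) $B\subseteq M$ is an inclusion of factors with separable preduals and finite index;

(iii) $M$ is contained in an injective von Neumann algebra $M_1$ with $B'\cap M_1\subseteq M$.
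\end{corollary}

\begin{proof}
In case (i), $M'\subseteq B'$ has the weak Dixmier property by Dixmier's approximation theorem. In case (ii), represent $M$ on a separable space. Finiteness of the index gives a faithful normal conditional expectation of $B'$ onto $M'$ \cite{K}, and Theorem \ref{dixmier}(i) applies. In case (iii), let $M_1$ act on $\cK$. A conditional expectation of $\B(\cK)$ onto $M_1$ is an $M$-map which sends $B'$ into $B'\cap M_1\subseteq M$.
\end{proof}

We conclude with crossed products. Let $\alpha$ be an action of a countable group $\Gamma$ on a von Neumann algebra $B_0\subseteq\B(\cK_0)$ with center $Z_0$, where $\cK_0$ is separable. On $\cK=\ell_2(\Gamma,\cK_0)$ let $B\cong B_0$ be the algebra of diagonal operators $(\alpha_{g^{-1}}(b))_{g\in\Gamma}$, $b\in B_0$, and let $u_g$ be the left translations. The crossed product $M=B\rtimes\Gamma$ is generated by $B$ and the $u_g$, and is contained in $M_1=\Mat_\Gamma(B_0)$.

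The action is \emph{amenable} if there is a conditional expectation (not necessarily normal) from the diagonal algebra $\ell_\infty(\Gamma,Z_0)$ onto the center of $B$ which commutes with all ${\rm Ad}\,u_g$. The substitution $f(g)\mapsto\alpha_g(f(g))$ turns this into the usual definition for the action on $Z_0$. If $B$ is a factor, it says that $\Gamma$ is amenable. Anantharaman-Delaroche \cite{A} showed that for an amenable action there is a conditional expectation of $M_1$ onto $M$.

\begin{theorem}\label{crossed}
The inclusion $B\subseteq B\rtimes\Gamma$ is Liouville if and only if the action is amenable.
\end{theorem}

\begin{proof}
Suppose that the inclusion is Liouville. Let $\Phi$ be as in Proposition \ref{pliou}(ii) and let $E_B:M\to B$ be the canonical expectation. Since $\ell_\infty(\Gamma,Z_0)\subseteq B'$, the map $E_B\Phi$ is defined on $\ell_\infty(\Gamma,Z_0)$. It takes values in the center of $B$ and fixes this center. Both $\Phi$ and $E_B$ commute with ${\rm Ad}\,u_g$, so the action is amenable.

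Conversely, suppose that the action is amenable. By Arveson's theorem, a conditional expectation of $M_1$ onto $M$ extends to an $M$-map $\Phi$. The diagonal entries $x_{gg}$ of any $x\in B'$ commute with $B_0$. So, for numbers $\omega_g>0$ with sum $1$, the map $x\mapsto\sum_g\omega_gx_{gg}$ is a faithful normal conditional expectation of $B'$ onto $M_1'$, the diagonal copy of $B_0'$. By Theorem \ref{dixmier}(i) and compactness, for each $x\in B'$ there is an $M_1$-map $\Psi$ with $\Psi(x)\in M_1$. Then $\Phi\Psi$ is an $M$-map with $\Phi\Psi(x)\in M$, and Proposition \ref{pliou} applies.
\end{proof}

\begin{example}
Let $\Gamma$ act by outer automorphisms on a ${\rm II}_1$ factor $B$ with separable predual, and let $M=B\rtimes\Gamma$, so that $N=\bc$. By Theorems \ref{elementary} and \ref{crossed}, the natural map $M\hg M\to\CB(B,M)$ is completely isometric if and only if $\Gamma$ is amenable. In this case Theorem \ref{main} gives a complete isometry
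$$\CB(X,M)_B\ehg\CB_B(Y,M)\to\CB(X\hg_BY,M)$$
for all operator $B$-modules $X$ and $Y$, and identifies its range. If $B$ is a free group factor and $\Gamma=\mathbb Z$, neither algebra is injective and the index is infinite. On the other hand, if $\Gamma$ is a nonabelian free group, the duality fails even when $B$ is hyperfinite.
\end{example}

\end{document}
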